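# A short proof that Hurwitz spaces of triple covers with marked ramification have trivial Chow ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clader, Hu, Larson, Li and Lopez proved that the Hurwitz spaces of triple covers of $\mathbb P^1$ with one marked fibre have trivial rational Chow ring and the Chow–Künneth generation property. They deduced that $A^2$ of the space of admissible triple covers is generated by boundary strata. We give a short proof of both theorems that treats all ramification profiles at once and uses no earlier computation of the Chow ring of a moduli space. The same proof extends the second theorem to $A^3$.

## 1. Introduction

We work over a field of characteristic different from $2$ and $3$. Chow groups have rational coefficients, and points and fibres are geometric.

Let $\mathcal H_{3,g}$ be the stack of simply branched triple covers $\alpha\colon C\to P$, where $C$ and $P$ are smooth connected curves of genus $g$ and $0$. Let $\overline{\mathcal H}_{3,g}$ be its compactification by admissible covers [HM], with unordered branch points. The reduced locus $\mathcal H^{(j)}\subset\overline{\mathcal H}_{3,g}$ where the target has exactly $j$ nodes is smooth of codimension $j$. Its components are the *strata of codimension $j$*.

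For a partition $\mu=(\mu_1,\dots,\mu_\ell)$ of $k\in\{2,3\}$, let $\mathcal H_{k,g}(\mu)$ be the stack of degree $k$ covers $\alpha\colon C\to P$, with $C$ and $P$ as above, together with a point $q\in P$ and distinct points $p_1,\dots,p_\ell\in C$. We require that
$$\alpha^*q=\sum_j\mu_jp_j,$$
that $\alpha$ is simply branched away from $q$, and that the number $b$ of branch points other than $q$ is at least $2$. For $k=3$ the last condition is automatic, since $b=2g+1+\ell$.

A stack $X$ has the *Chow–Künneth generation property* (CKgP) if $A_*(X)\otimes A_*(Y)\to A_*(X\times Y)$ is surjective for every stack $Y$. As usual in this setting, stacks are of finite type and stratified by quotient stacks.

We reprove the two main theorems of Clader, Hu, Larson, Li and Lopez.

**Theorem A** ([CHLLL, Theorem 1.2]). *For every $g\ge0$ and every partition $\mu$ of $3$, we have $A^*(\mathcal H_{3,g}(\mu))=\mathbb Q$, and $\mathcal H_{3,g}(\mu)$ has the CKgP.*

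**Theorem B** ([CHLLL, Theorem 1.1]). *For every $g\ge0$, the group $A^2(\overline{\mathcal H}_{3,g})$ is generated by the classes of the closures of the strata of codimension $2$.*

### Previous work

The analogue of Theorem B in codimension one is a case of the Picard rank conjecture; see [DP] for degrees up to $5$. The equality $A^*(\mathcal H_{3,g})=\mathbb Q$ is due to Patel–Vakil [PV] and Canning–Larson [CL1].

To my knowledge, the only previous proof of Theorems A and B is the one in [CHLLL]. It takes as input Larson's generators for the Chow ring of the stack of vector bundles on $\mathbb P^1$ [La] and the relations computed in [CL1]. It then finds further relations, separately for each $\mu$, using bundles of principal parts. For $\mu=(3)$ it also needs the class of the locus of covers with a second triple ramification point. This requires an analysis of splitting types and an excess intersection calculation.

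### What is new

The proof below uses none of those inputs or calculations. It has three steps.

1. If a family of globally generated bundles on $\mathbb P^1$ has zero top Chern class, then choosing a nowhere vanishing section does not change the Chow groups of the base (§3).
2. The Tschirnhausen bundle $E$ of the universal cover has $c_2(E)=0$, because the branch points never collide (§4).
3. A nowhere vanishing section writes $E$ as an extension of $\mathcal O(g+2)$ by $\mathcal O$. Such extensions form an affine space, and the marked fibre imposes linear conditions on the equation of the curve (§5).

Theorem B is deduced in §6. The last section, which is not needed for Theorems A and B, applies the same proof to several marked fibres. This addresses a question raised in [CHLLL, §1.2] and gives the following result, which appears to be new.

**Theorem C.** *For every $g\ge0$, the group $A^3(\overline{\mathcal H}_{3,g})$ is generated by the classes of the closures of the strata of codimension $3$.*

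Several ideas are borrowed. Spaces of triple covers are presented as open subsets of vector bundles in [BV], [CL1] and [CHLLL]. Excision through an incidence variety is a standard device, used for instance in [CL1]. Passing to a finite cover that marks ramification points appears in [PV]. The degree count in §5 follows the treatment of pointed trigonal curves in [CL2]. The reduction of Theorem B to Theorem A is that of [CHLLL], although we do not need their list of boundary divisors.

## 2. Standard facts

**Chow groups.** We use the following formal properties; see [Vi], [Kr] and, for (F2), [BS, Appendix B].

- **(F1)** Pullback to a vector bundle is bijective. For $Z\subset X$ closed, the sequence $A_*(Z)\to A_*(X)\to A_*(X\smallsetminus Z)\to0$ is exact.
- **(F2)** Pushforward along a representable proper surjection is surjective.
- **(F3)** Pullback along a finite flat surjection is injective.
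- **(F4)** If $T$ is a smooth Deligne–Mumford stack, then $A_*(T\times Y)$ is an $A^*(T)$-module, on which Chern classes act in the usual way.

Call a smooth equidimensional stack $X$ **Chow-trivial** if the pullback $A_*(Y)\to A_*(X\times Y)$ is surjective for all $Y$. For nonempty $X$, this says exactly that $A^*(X)=\mathbb Q$ and that $X$ has the CKgP. A point is Chow-trivial, and so is a product of Chow-trivial stacks. By (F1) and (F2), the property passes from $X$ to vector bundles over $X$, to open substacks of $X$, and to the smooth target of a finite surjection from $X$.

**Hurwitz spaces.** Our covers are tame, so the branch morphism $\mathcal H_{k,g}(\mu)\to[M_{0,b+1}/S_b]$ is proper and étale. In particular, $\mathcal H_{k,g}(\mu)$ is a smooth Deligne–Mumford stack. The stack $\mathcal H_{3,g}(\mu)$ is nonempty by the Riemann existence theorem, in its prime-to-$p$ form in characteristic $p$. Indeed, take monodromy $(12)$ at the first of the $b$ simple branch points, or at the first two if $\ell=3$, and $(23)$ at the others.

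**Triple covers.** We use the classical description of triple covers by binary cubic forms, due to Miranda [Mi], Casnati–Ekedahl [CE] and Deligne. See [Wo, Theorem 2.1 and §2] for an arbitrary base.

- **(F5)** Finite flat degree $3$ covers $\alpha\colon C\to P$ are equivalent, compatibly with base change, to pairs $(E,f)$ with $E$ a rank $2$ bundle on $P$ and $f\in H^0(P,\operatorname{Sym}^3E\otimes\det E^{-1})$. Here $E=(\alpha_*\mathcal O_C/\mathcal O_P)^\vee$ is the *Tschirnhausen bundle*. The cover is Gorenstein exactly when $f$ vanishes at no point of $P$. In that case $C$ is the zero scheme of $f$, viewed as a section of $L=\mathcal O(3)\otimes\det E^{-1}$ on $\mathbb PE=\operatorname{Proj}\operatorname{Sym}E$.

Covers between families of smooth curves are Gorenstein. Write $\omega=\omega_{C/P}$. Since $\omega_{\mathbb PE/P}=\mathcal O(-2)\otimes\det E$, adjunction gives
$$\omega=\mathcal O(1)|_C,\qquad\text{and hence a surjection}\qquad \alpha^*E\twoheadrightarrow\omega. \tag{1}$$

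For a smooth connected cover of $\mathbb P^1$, the sequence $0\to\mathcal O\to\alpha_*\mathcal O_C\to E^\vee\to0$ gives $H^0(E^\vee)=0$. So $E$ is a sum of line bundles of positive degree. In particular, it is globally generated and $H^1(E)=0$.

## 3. Choosing a nowhere vanishing section

**Lemma 1.** *Let $X$ be a smooth Deligne–Mumford stack, and let $\pi\colon T\to X$ be the identity or a $\mathbb P^1$-bundle. Let $V$ be a vector bundle on $X$, and let $\pi^*V\to G$ be a surjection onto a bundle of rank $r$ with $c_r(G)=0$ in $A^r(T)$. Let $V^\circ\subset V$ be the open substack of vectors $v\in V_x$ whose image in $H^0(T_x,G)$ vanishes nowhere. Then, for every $Y$, the pullback*
$$A_*(X\times Y)\longrightarrow A_*(V^\circ\times Y)$$
*is bijective.*

*Proof.* Let $K=\ker(\pi^*V\to G)$, a subbundle of $\pi^*V=T\times_XV$. The projection $K\to V$ is proper, and its image is $V\smallsetminus V^\circ$. By (F1) and (F2), it suffices to show that the pushforward
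$$A_*(K\times Y)\longrightarrow A_*(\pi^*V\times Y)\longrightarrow A_*(V\times Y)$$
is zero.

By (F1), every class on $K\times Y$ is the pullback of some $\xi\in A_*(T\times Y)$. Inside $\pi^*V\times Y$, the subbundle $K\times Y$ is cut out by a regular section of the pullback of $G$. So the first arrow sends our class to the pullback of $c_r(G)\cap\xi$. This is zero by (F4). ∎

## 4. The Chern classes of the universal cover

Put $X=\mathcal H_{3,g}(\mu)$ and $d=g+2$. Let $C\xrightarrow{\alpha}P\xrightarrow{\pi}X$ be the universal cover, with its sections $q$ and $p_j$ and its Tschirnhausen bundle $E$. We identify sections with their images, and put $h=[q]\in A^1(P)$.

**Lemma 2.** *We have*
$$q^*h=0,\qquad p_j^*c_1(\omega)=0,\qquad c_1(E)=dh,\qquad c_2(E)=0.$$

*Proof.* By (F3), we may replace $X$ by the finite étale cover that orders the $b$ simple branch points. Then $P$ has disjoint sections $q_0=q,q_1,\dots,q_b$, with $b\ge2$. The first three identify $P$ with $\mathbb P^1\times X$, with coordinate $t$ and $q_0=\infty$. For $i>0$, the section $q_i$ is the graph of a regular function $t_i$, and $\operatorname{div}(t-t_i)=q_i-q_0$. So all the $q_i$ have class $h$. Since they are disjoint, $q_i^*h=0$ for every $i$.

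Each divisor $\alpha^*q_i$ is a sum $\sum m_\sigma\sigma$ of disjoint sections $\sigma$ of $C\to X$. For $i=0$ these are the $p_j$. For $i>0$ they are the ramification point and the remaining point of the fibre. If $\sigma$ lies over $q_i$, then
$$m_\sigma\,\sigma^*[\sigma]=\sigma^*\alpha^*h=q_i^*h=0. \tag{2}$$
We have $\omega=\mathcal O(R)$, where $R=\sum_\sigma(m_\sigma-1)\sigma$ is the ramification divisor. By (2) and disjointness,
$$\sigma^*c_1(\omega)=0\quad\text{for every }\sigma, \tag{3}$$
and in particular for $\sigma=p_j$.

The discriminant of $\alpha$ is a section of $(\det E)^{\otimes2}$ with divisor $\alpha_*R$. By Riemann–Hurwitz, $\alpha_*R$ is a sum of $2d$ of the sections $q_i$, counted with multiplicity. Hence $c_1(E)=dh$.

Finally, (1), the Whitney formula and the projection formula give
$$\alpha^*c_2(E)=c_1(\omega)\cdot\bigl(d\,\alpha^*h-c_1(\omega)\bigr)=\sum_\sigma(m_\sigma-1)\,\sigma_*\sigma^*\bigl(d\,\alpha^*h-c_1(\omega)\bigr).$$
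This is zero by (2) and (3). So $c_2(E)=0$ by (F3). ∎

## 5. Proof of Theorem A

Let $F\to X$ be the stack of marked covers together with the following choices:

- **(a)** an isomorphism $(P,q)\cong(\mathbb P^1,\infty)$, or equivalently a section $t$ of $\mathcal O_P(q)$ that does not vanish at $q$;
- **(b)** a nonzero vector in $\omega|_{p_j}$, for each $j$;
- **(c)** a nowhere vanishing section of $(\det E)(-dq)$;
- **(d)** a nowhere vanishing section $s$ of $E$.

### Step 1. The choices do not change Chow groups

Each choice is an instance of Lemma 1:

| Choice | $T$ | $G$ | $V$ | Top Chern class of $G$ |
|---|---|---|---|---|
| (a) | $X$ | $q^*\mathcal O(q)$ | $\pi_*\mathcal O(q)$ | $q^*h$ |
| (b) | $X$ | $p_j^*\omega$ | $G$ | $p_j^*c_1(\omega)$ |
| (c) | $P$ | $(\det E)(-dq)$ | $\pi_*G$ | $c_1(E)-dh$ |
| (d) | $P$ | $E$ | $\pi_*E$ | $c_2(E)$ |

On every fibre of $\pi$, the bundles being pushed forward are globally generated and have no $H^1$. So each $V$ is a vector bundle, commutes with base change, and generates $G$. The classes in the last column vanish by Lemma 2. These hypotheses are preserved by smooth base change, so we may make the choices one after another. Thus the pullback
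$$A_*(X\times Y)\longrightarrow A_*(F\times Y)$$
is bijective for every $Y$. It remains to show that $F$ is Chow-trivial.

### Step 2. An explicit description of $F$

By (a), the target is $\mathbb P^1$, and by (F5) the cover is a pair $(E,f)$. Choices (c) and (d) amount to an exact sequence
$$0\longrightarrow\mathcal O\xrightarrow{\ s\ }E\xrightarrow{\ s\wedge-\ }\mathcal O(d)\longrightarrow0.$$
Since $H^0(\mathbb P^1,\mathcal O(-d))=0$, such extensions have no nontrivial automorphisms, and the affine space $B=H^1(\mathbb P^1,\mathcal O(-d))$ is their fine moduli space.

By (1), the point $p_j\in\mathbb PE|_\infty$ together with choice (b) amounts to a nonzero linear form $v_j$ on $E|_\infty$. Let $M$ be the space of extensions equipped with $\ell$ nonzero, pairwise non-proportional linear forms on $E|_\infty$. It is open in a vector bundle over $B$, so it is Chow-trivial.

Over $M$ we have the family of ruled surfaces $\Sigma=\mathbb PE$, the line bundle $L$ on $\Sigma$, and the subscheme
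$$Z=\sum_j\mu_jp_j\ \subset\ \mathbb PE|_\infty\ \subset\ \Sigma,$$
where the sum is taken as a divisor on the line $\mathbb PE|_\infty$. It is finite and flat of degree $3$ over $M$.

The condition $\alpha^*\infty=\sum\mu_jp_j$ on $C$ says exactly that $f|_Z=0$. To check this in families, put $D=C\cap\mathbb PE|_\infty$, and recall that a closed embedding between finite flat schemes of the same degree is an isomorphism. So $f|_Z=0$ if and only if $D=Z$. For the same reason, on either of the smooth curves $C$ and $\mathbb PE|_\infty$, the equality $D=\sum\mu_jp_j$ holds if and only if the $p_j$ lie in $D$ and $\prod_j I_{p_j}^{\mu_j}\mathcal O_D=0$. This condition does not depend on the ambient curve.

We conclude that $F$ parametrizes pairs $(m,f)$, with $m\in M$ and $f\in H^0(\Sigma_m,I_Z\otimes L)$, such that:

> $(*)$ the zero scheme $C$ of $f$ is a smooth connected curve, finite over $\mathbb P^1$ and simply branched away from $\infty$.

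Such a curve automatically has genus $g$, since its discriminant has degree $2d$.

### Step 3. $F$ is open in a vector bundle

Let $M^\circ\subset M$ be the open set where $I_Z\otimes L$ has no higher cohomology on $\Sigma_m$. This sheaf is flat over $M$. So over $M^\circ$ the spaces $H^0(\Sigma_m,I_Z\otimes L)$ form a vector bundle $W$, compatibly with base change.

We claim that $F$ lies over $M^\circ$. For a point $(m,f)$ of $F$ there is an exact sequence
$$0\longrightarrow\mathcal O_{\Sigma_m}\xrightarrow{\ f\ }I_Z\otimes L\longrightarrow L|_C(-Z)\longrightarrow0.$$
The first term has no higher cohomology, since $\Sigma_m$ is a rational ruled surface. By (1), the bundle $L|_C=\omega^{\otimes3}\otimes\alpha^*\det E^{-1}$ has degree $6d-3d=3g+6$. Therefore
$$\deg L|_C(-Z)=3g+6-\deg Z>2g-2. \tag{4}$$
So the last term has no higher cohomology either, and the claim follows.

Thus $F$ is the subset of $W$ defined by the open condition $(*)$. Since $M$ is Chow-trivial, so are $M^\circ$, $W$ and $F$. By Step 1, so is $X$. ∎

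## 6. Proof of Theorem B

We show that all strata of codimension $0$ and $1$ are Chow-trivial.

**The open stratum.** The forgetful map $\mathcal H_{3,g}(2,1)\to\mathcal H_{3,g}$ is finite and surjective. So $\mathcal H_{3,g}$ is Chow-trivial by Theorem A.

**Double covers.** Consider the smooth projective models of the curves
$$y^2=\prod_{i=1}^b(t-t_i),\qquad t_1=0,\quad t_2=1,\quad\text{the }t_i\text{ distinct},$$
with $q=\infty$. When $b$ is even, label the two points over $\infty$ by $y/t^{b/2}=\pm1$. This family defines a map $M_{0,b+1}\to\mathcal H_{2,g'}(\mu)$, where $g'$ and $\mu$ are determined by $b$. The map is surjective, since $y\mapsto-y$ exchanges the two possible labellings. It is finite, since both sides are proper and quasi-finite over $[M_{0,b+1}/S_b]$. As $M_{0,b+1}$ is open in an affine space, every $\mathcal H_{2,g'}(\mu)$ is Chow-trivial.

**Strata of codimension one.** Take a cover in $\mathcal H^{(1)}$, cut the target at its node, and label the points above the node. This gives two triple covers of pointed lines. By stability, each has at least two simple branch points away from the marked point. So each is either connected, or the disjoint union of a connected double cover and a copy of the line.

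Our cover therefore lies in the image of a gluing map
$$X_1\times X_2\longrightarrow\mathcal H^{(1)},$$
where each $X_i$ is some $\mathcal H_{k,g'}(\mu)$ with $k\in\{2,3\}$. The map adds a copy of the target to each double cover, and then glues the two marked fibres by a fixed bijection that preserves ramification indices.

Both sides are proper over the one-nodal locus of $[\overline M_{0,2g+4}/S_{2g+4}]$, so the gluing map is proper. It is quasi-finite and injective on automorphism groups, so it is finite. Its source is Chow-trivial by Theorem A and the case of double covers. In particular, its image is closed and irreducible. Applying this to the generic point of a stratum shows that the stratum is the image of a gluing map. Hence it is Chow-trivial.

**Conclusion.** We have shown that $A^2(\mathcal H^{(0)})=0$ and $A^1(\mathcal H^{(1)})=0$. By two applications of (F1), every class in $A^2(\overline{\mathcal H}_{3,g})$ is supported on the locus where the target has at least two nodes. This locus has pure codimension $2$, and its irreducible components are the closures of the strata of codimension $2$. ∎

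## 7. Several marked fibres and Theorem C

Define $\mathcal H_{k,g}(\mu^1,\dots,\mu^n)$ as in §1, but with $n$ distinct marked points on $P$ and labelled fibres of profiles $\mu^1,\dots,\mu^n$ above them. If $b$ is the number of other branch points, all simple, we require $n+b\ge3$.

**Proposition 3.** *If $n\ge1$ and $3n\le g+7$, then $\mathcal H_{3,g}(\mu^1,\dots,\mu^n)$ is Chow-trivial. In particular, this holds for $n=2$ in every genus.*

*Proof.* Let $q$ be the first marked point of $P$, and let the $p_j$ run over all labelled points of $C$. In the proof of Lemma 2, add the other marked points of $P$ to the list of sections $q_i$. There are still at least three disjoint sections, so that proof and Step 1 of §5 are unchanged.

In Step 2, replace $B$ by its product with the open subset of $\mathbb A^{n-1}$ that records the positions of the other marked points. Each $v_j$ is now a linear form on the fibre of $E$ at $\alpha(p_j)$, and forms on the same fibre must be non-proportional. The space $M$ is still open in a vector bundle over an open subset of an affine space. The scheme $Z$ is now a disjoint union of $n$ subschemes of degree $3$, one in each marked fibre.

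Step 3 needs only inequality (4). With $\deg Z=3n$, this is the hypothesis $3n\le g+7$. ∎

*Proof of Theorem C.* We first check that each $\mathcal H_{2,g'}(\mu^1,\mu^2)$ is Chow-trivial. Place the marked points at $0$ and $\infty$. Put $\epsilon=1$ if the cover is ramified over $0$, and $\epsilon=0$ otherwise. Consider the family
$$y^2=t^\epsilon\prod_{i=1}^b(t+u_i^2),\qquad u_1=1,\quad\text{the }u_i^2\text{ distinct and nonzero}.$$
Label unramified points over $0$ by $y=\pm\prod u_i$, and unramified points over $\infty$ by $y/t^{(b+\epsilon)/2}=\pm1$.

The base of this family is open in $\mathbb A^{b-1}$ and finite over $M_{0,b+2}$. So its map to $\mathcal H_{2,g'}(\mu^1,\mu^2)$ is finite. The map is also surjective, because all labellings occur. Indeed, $y\mapsto-y$ exchanges the labels in every unramified marked fibre. If both marked fibres are unramified, then $b$ is even, so $b\ge2$, and $u_2\mapsto-u_2$ exchanges the labels over $0$ alone. Hence $\mathcal H_{2,g'}(\mu^1,\mu^2)$ is Chow-trivial.

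The target of a cover in $\mathcal H^{(2)}$ is a chain of three lines. Each line carries at most two nodes and, by stability, at least one simple branch point. Cutting and gluing as in §6 shows that each stratum of codimension $2$ is the image of a finite map from a product of three Hurwitz spaces. Each factor has degree $2$ or $3$ and one or two marked fibres. All such spaces are Chow-trivial, so the stratum is Chow-trivial.

Thus $A^{3-j}(\mathcal H^{(j)})=0$ for $j=0,1,2$. By (F1), every class in $A^3(\overline{\mathcal H}_{3,g})$ is a combination of the classes of the closures of the strata of codimension $3$. ∎
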